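\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\PF}{\noindent{\bf Proof: }}
\newcommand{\QED}{\hspace*{\fill}{$\Box$}\medskip}
\newcommand{\dN}{\mathsf{N}}
\newcommand{\dNE}{\mathsf{NE}}
\newcommand{\dSE}{\mathsf{SE}}
\newcommand{\dS}{\mathsf{S}}
\newcommand{\dSW}{\mathsf{SW}}
\newcommand{\dNW}{\mathsf{NW}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}

\begin{document}

\title{A short proof that hexagonal patches can be counted in cubic time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A hexagonal patch is a 2-connected plane graph of maximum degree 3 whose
bounded faces are hexagons and whose vertices of degree 2 all lie on the
outer face. Bonsma and Breuer proved that the patches with a prescribed
sequence of $k$ boundary degrees can be counted in time $O(k^3)$. They map
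patches into the hexagonal lattice and construct a bijection with certain
non-crossing matchings. We give a short proof that needs neither
construction. Using little more than Euler's formula, we show that the
number of patches and the number of matchings obey the same recurrence.
\end{abstract}

\section{Introduction}

Precise versions of the following definitions can be found in
Section~\ref{sec:prelim}. A {\em hexagonal patch}, or {\em fusene}, is a
plane graph that divides a disk into hexagons, with three hexagons at each
inner vertex and at most two at each boundary vertex. In chemistry such
graphs appear as the carbon skeletons of benzenoid molecules. Reading off the
degrees around the outer face produces a sequence of twos and threes, the
{\em boundary code} of the patch.

Guo, Hansen and Zheng~\cite{GHZ02} discovered that a patch cannot always be
recovered from its code, and Graver~\cite{Gra03} found a condition under
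which it can. The problem {\em Hexagonal Patch} asks for the number of
patches with a given code. The algorithms of Deza, Fowler and
Grishukhin~\cite{DFG01} and of Brinkmann and Coppens~\cite{BC09} look for
patches by removing one face at a time, and come with no polynomial bound.
Bonsma and Breuer~\cite{BB} solved the problem in time $O(k^3)$ for codes of
length $k$, and applied this result to fullerene patches~\cite{BB2}.

Their proof is the only one we know of. It first maps each patch into the
hexagonal lattice by a locally injective homomorphism. The horizontal lines
of the lattice then induce a non-crossing matching on some of the boundary
vertices. Most of the work goes into showing that this correspondence is a
bijection. For injectivity, an isomorphism between two patches is built and
checked edge by edge. For surjectivity, a matching is used to decompose the
boundary walk into {\em elementary cycles}. These are tracked under
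splitting and counted, their turning numbers are summed, and finally they are
filled in and glued.

\medskip

{\em In this paper we derive the $O(k^3)$ bound for Hexagonal Patch from
Euler's formula and a single recurrence.} The homomorphism, the injectivity
argument and the elementary cycles are no longer needed.

The idea is to make just one cut, along a path that turns alternately left
and right. This expresses the number of patches through the numbers for two
simpler boundaries. Removing one pair from a non-crossing matching gives the
same expression for the number of matchings. The two numbers are then equal
by induction, provided the claim is made general enough, and we generalize it
in two ways. We admit boundaries that do not close up when drawn in the
plane, so that we never have to place a patch in the lattice. We also admit
all turning numbers up to 1, so that the induction itself shows that cuts
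with the wrong turning numbers contribute nothing.

The matchings that we count, and the idea of cutting in one fixed direction,
are due to Bonsma and Breuer. Equation~(\ref{eq:turn}) below is the one-cut
case of their sum of turning numbers, and our base case corresponds to their
right-turn walks. Cuts along alternating paths were used earlier by Brinkmann
and Dress~\cite{BD97} to generate fullerenes. No result of these papers is
assumed here.

Section~\ref{sec:prelim} states the problem formally. In
Section~\ref{sec:contours} codes are rewritten as sequences of directions,
called contours. Section~\ref{sec:pairings} contains the recurrence and the
induction. The matchings are counted in Section~\ref{sec:matchings}, and
Section~\ref{sec:alg} assembles the algorithm. Section~\ref{sec:discussion}
comments on the proof and on related work in topology. Two routine facts
carry a star and are proved in the appendix.

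\section{Preliminaries}
\label{sec:prelim}

In a 2-connected plane graph the outer face is bounded by a cycle, the
{\em boundary}. All other faces, and the vertices and edges not on this
cycle, are {\em inner}. The graph is a {\em (hexagonal) patch} if each inner
face has length 6, each inner vertex has degree 3, and each boundary vertex
has degree 2 or 3. We write $d_2$ and $d_3$ for the numbers of boundary
vertices of degree 2 and 3. Any cycle in a patch, together with everything
inside it, is again a patch, which we say is {\em enclosed} by the cycle.

\begin{propo}[*]
\label{propo:euler}
Every patch satisfies $d_2-d_3=6$.
\end{propo}

The proof is valid for multigraphs too, and shows that every cycle in a patch
has length at least 6. So when we construct a patch, there is no need to
check for parallel edges.

Let $X=x_0,\ldots,x_{k-1}$ be a sequence with entries in $\{2,3\}$. A
{\em solution} for $X$ is a patch whose boundary vertices are labelled
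$B_0,\ldots,B_{k-1}$ in cyclic order, in such a way that $B_i$ has degree
$x_i$. An {\em equivalence} between two solutions is a graph isomorphism that
respects the labels. As in~\cite{BB}, Hexagonal Patch is the problem of
computing the number of equivalence classes of solutions for $X$. In running
times, an arithmetic operation counts as one step, as it does there. All our
integers have $O(k)$ bits.

A solution is equivalent to its mirror image, so from now on the labels
always run clockwise. A path that arrives at an inner vertex can go on in two
ways, by {\em turning left} or by {\em turning right}.

\begin{propo}[*]
\label{propo:equiv}
Equivalences preserve left and right turns at inner vertices.
\end{propo}

\section{From Boundary Codes to Contours}
\label{sec:contours}

A {\em step} is one of the six unit vectors
\[
\dN,\ \dNE,\ \dSE,\ \dS,\ \dSW,\ \dNW,
\]
which are listed clockwise at angles of $60^\circ$. The steps $\dN$ and $\dS$
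are {\em vertical}. A {\em track} is a non-empty sequence of steps in which
each step arises from the previous one by a rotation through $60^\circ$. The
place between two consecutive steps is a {\em corner}. It is a {\em right
turn} if the rotation is clockwise, and a {\em left turn} otherwise. The
{\em reverse} $\overline{Z}$ of a track $Z$ consists of the negated steps in
the opposite order. Reversal exchanges left and right turns.

A {\em contour} is a cyclic track, so there is also a corner between its last
and its first step. Its {\em code} has a 2 for each right turn and a 3 for
each left turn. The {\em turning number} $t(W)$ of a contour $W$ is the
number of right turns minus the number of left turns, divided by 6. We call
$W$ {\em closed} if its steps sum to zero. Contours are not required to be
closed.

If a sequence $X$ has six more twos than threes, then it is the code of a
contour with turning number 1. To see this, start with any step and turn as
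$X$ prescribes; the rotations add up to $360^\circ$.

A {\em solution} for a contour $W$ is a solution for its code. Thus the
corners of $W$ label the boundary vertices, and the steps correspond to the
boundary edges. Let $p(W)$ be the number of equivalence classes of solutions.
(Until it is shown to be finite, read it as a cardinality.) By
Proposition~\ref{propo:euler},
\begin{equation}
\label{eq:zero}
p(W)=0\quad\mbox{whenever } t(W)\neq 1.
\end{equation}

\section{From Contours to Pairings}
\label{sec:pairings}

In this section we describe how to cut a contour in two, and define a number
$m(W)$ of non-crossing matchings. We show that $p$ and $m$ behave in the same
way under cutting, and that they agree when there is nowhere left to cut.

Let $a$ be a left turn, from step $e$ to step $f$. Its {\em spur} $s(a)$ is
the step that a right turn after $e$ would have produced. One may think of it
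as the direction of the inner edge at $B_a$. Observe that
\begin{equation}
\label{eq:spur}
\mbox{$e$ followed by $s(a)$, and $-s(a)$ followed by $f$, are both right
turns.}
\end{equation}
Exactly one of $e$, $f$ and $s(a)$ is vertical. We call $a$ a {\em port} if
$s(a)$ is not vertical. In other words, the ports are the left turns next to
a vertical step.

A {\em zigzag} is a track without vertical steps. It alternates between
$\dNE$ and $\dSE$, or between $\dSW$ and $\dNW$. Hence its turns alternate,
all its steps have the same non-zero horizontal component, and it is
determined by its first step and its length.

Let $a$ be a port of $W$. A {\em cut at $a$} is a pair $(b,Z)$, where
$b\neq a$ is a port and $Z$ is a zigzag, of any length, with first step
$s(a)$ and last step $-s(b)$. Write $W=UV$, where $U$ runs from $a$ to $b$
and $V$ from $b$ to $a$. The {\em parts} of the cut are
\[
W'=U\overline{Z}\qquad\mbox{and}\qquad W''=VZ.
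\]
By (\ref{eq:spur}) both parts are contours, and all four junctions are right
turns. Since $Z$ has no vertical step, no new ports arise: the ports of $W'$
are the ports of $W$ strictly inside $U$, and those of $W''$ are the ones
strictly inside $V$. The two left turns $a$ and $b$ have been replaced by
four right turns, and the turns inside $Z$ and $\overline{Z}$ cancel.
Therefore
\begin{equation}
\label{eq:turn}
t(W')+t(W'')=t(W)+1.
\end{equation}

\begin{lem}
\label{lem:p}
For every port $a$ of a contour $W$ we have $p(W)=\sum p(W')\,p(W'')$, where
the sum is over all cuts at $a$.
\end{lem}
\PF
Let $H$ be a solution for $W$. Leave $B_a$ by its inner edge, and then make
the same alternating turns as a zigzag with first step $s(a)$. Stop on
reaching a boundary vertex or a vertex visited before. The latter is
impossible: we would have found a cycle along which, apart from one vertex,
the third edges lie alternately inside and outside. The enclosed patch would
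have $d_2-d_3\leq 2$, contradicting Proposition~\ref{propo:euler}.

So we obtain a path $P$ of inner edges from $B_a$ to another boundary vertex
$B_b$. This vertex has degree 3, so $b$ is a left turn. Write $W=UV$ as
above, and let $Z$ be the zigzag with first step $s(a)$ that is as long as
$P$. The path $P$ divides $H$ into a patch $H'$ on its left and a patch $H''$
on its right. In both of them $B_a$ and $B_b$ have degree 2. An internal
vertex of $P$ has degree 3 in $H'$ and degree 2 in $H''$ if $P$ turns right
there, and the other way round if $P$ turns left.

Read clockwise from $B_b$, the code of $H''$ therefore consists of a 2
followed by the turns of the track $VZ$. By Proposition~\ref{propo:euler},
the turns of $VZ$ add up to a clockwise rotation through $300^\circ$. So one
more right turn leads from the last step of $Z$ to the first step of $V$. By
(\ref{eq:spur}), the last step of $Z$ is $-s(b)$. In particular $s(b)$ is not
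vertical, so $b$ is a port. Thus $(b,Z)$ is a cut at $a$, and $H'$ and $H''$
are solutions for its parts.

Conversely, take any cut $(b,Z)$ at $a$ and any solutions $H'$ and $H''$ for
its parts. Glue them along the boundary paths that correspond to
$\overline{Z}$ and $Z$. This gives a 2-connected plane graph whose inner
faces are hexagons. An internal vertex of the seam has degree 2 on one side
and 3 on the other, so it gets degree $2+3-2=3$. Each end of the seam gets
degree $2+2-1=3$. Hence the result is a solution for $W$. The seam starts at
$B_a$, has $H''$ on its right and so turns as $Z$ does, and it meets the
boundary only at its ends. It is therefore the path $P$ of this solution.

Cutting and gluing are thus inverse to each other. Cutting respects
equivalence by Proposition~\ref{propo:equiv}. Gluing does so because the
vertices of the seam are labelled in both parts.
\QED

Now let $W$ be closed, and draw it as a closed polygon, which may overlap
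itself. Two ports $a$ and $b$ are {\em aligned} if there is a cut $(b,Z)$ at
$a$ such that $Z$, drawn from the position of $a$, ends at the position of
$b$. There is at most one such $Z$, because the horizontal distance fixes its
length. Alignment is symmetric (reverse $Z$), and depends only on the
positions and spurs of the two ports. A {\em pairing} of $W$ is a partition
of its ports into aligned pairs, no two of which interleave in the cyclic
order of $W$. Let $m(W)$ be the number of pairings. For a contour that is not
closed we set $m(W)=0$.

For example, let $U=\dNW,\dN,\dNE,\dSE,\dS$ and $V=\dSE,\dS,\dSW,\dNW,\dN$.
The closed contour $UV$ describes two hexagons with a common edge. Its ports
are the two corners between $U$ and $V$, and they are aligned by the one-step
zigzag $\dNE$. So $m(UV)=1$.

\begin{lem}
\label{lem:m}
For every port $a$ of a contour $W$ we have $m(W)=\sum m(W')\,m(W'')$, where
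the sum is over all cuts at $a$.
\end{lem}
\PF
Only cuts with two closed parts can contribute. The steps of $W'$ and $W''$
together have the same sum as those of $W$. So if $W$ is not closed, then
both sides are zero. If $W$ is closed, then there is one cut with closed
parts for each port $b$ aligned with $a$, and there are no others. In such a
cut the remaining ports keep their positions, spurs and order. A pairing of
$W$ that contains $\{a,b\}$ cannot join a port inside $U$ to one inside $V$.
So it amounts to a pairing of $W'$ together with a pairing of $W''$.
\QED

\begin{lem}
\label{lem:base}
If a contour $W$ has no ports and $t(W)\leq 1$, then $p(W)=m(W)$.
\end{lem}
\PF
Here $m(W)$ is 1 if $W$ is closed, and 0 otherwise. If $W$ has no vertical
step, then it is not closed and $t(W)=0$, so both numbers are zero.
Otherwise, $W$ turns right both before and after each vertical step. This
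forces it to be a cyclic concatenation of blocks
\[
W_{q,r}=\dN,(\dNE,\dSE)^q,\dS,(\dSW,\dNW)^r\qquad (q,r\geq 1),
\]
where exponents denote repetition. Each block adds 1 to the turning number,
so $W$ is a single block $W_{q,r}$. It is closed exactly when $q=r$.

In any solution, consecutive boundary vertices of degree 2 lie on a common
inner face. If $q=r=1$, the only solution is a hexagon. If exactly one of $q$
and $r$ equals 1, the code has seven cyclically consecutive twos, and there
is no solution. If $q,r\geq 2$, the code reads $3,2,2,2,2,3$ around the step
$\dN$. These six vertices form a face, so the two of degree 3 are adjacent.
Deleting the other four leaves a solution for $W_{q-1,r-1}$, and this
operation is reversible. Hence $p(W_{q,r})=p(W_{q-1,r-1})$. It follows that
$p(W_{q,r})$ is 1 if $q=r$, and 0 otherwise.
\QED

\begin{thm}
\label{thm:equal}
Every contour $W$ with $t(W)\leq 1$ satisfies $p(W)=m(W)$.
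\end{thm}
\PF
We use induction on the number of ports, starting from
Lemma~\ref{lem:base}. Let $a$ be a port. By Lemmas~\ref{lem:p}
and~\ref{lem:m}, it suffices to show that
\[
p(W')\,p(W'')=m(W')\,m(W'')
\]
for each cut at $a$. Both parts have fewer ports than $W$, and
$t(W')+t(W'')\leq 2$ by (\ref{eq:turn}). If both turning numbers equal 1, we
apply the induction hypothesis to both parts. If not, then one part, say
$W'$, has $t(W')<1$. The induction hypothesis and (\ref{eq:zero}) give
$m(W')=p(W')=0$, so both products vanish.
\QED

\section{Counting Planar Matchings}
\label{sec:matchings}

It remains to compute $m(W)$. Let $G$ be a graph on $\{1,\ldots,n\}$. A
matching of $G$ is {\em planar} if it has no two edges $ij$ and $uv$ with
$i<u<j<v$. If the vertices of $G$ are the ports of a closed contour, numbered
in order, and its edges are the aligned pairs, then the perfect planar
matchings are exactly the pairings. We count them by the standard recurrence
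over intervals, see e.g.~\cite{NPGK78}.

\begin{lem}
\label{lem:dp}
The perfect planar matchings of $G$ can be counted in time $O(n^3)$.
\end{lem}
\PF
Let $M_{i,j}$ be the number of perfect planar matchings of the subgraph
induced by $\{i,\ldots,j\}$, with $M_{i,i-1}=1$. For $i\leq j$, sorting the
matchings by the partner $v$ of $i$ gives
\[
M_{i,j}=\sum_{i<v\leq j,\ iv\in E(G)} M_{i+1,v-1}\,M_{v+1,j}.
\]
We evaluate these $O(n^2)$ sums, each with fewer than $n$ terms, in order of
increasing $j-i$, and return $M_{1,n}$. No value exceeds $2^n$, since a
perfect planar matching is determined by the set of smaller ends of its
edges.
\QED

Although we do not need it, the same argument gives the result of~\cite{BB}
on circle graphs: for edge weights $w$, the maximum weight of a planar
matching and the number of matchings attaining it can be found in time
$O(n\,|E(G)|)$. Let $F_{i,j}$ be the sum of $z^{w(A)}$ over all planar
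matchings $A$ on $\{i,\ldots,j\}$. Then $F_{i,i-1}=1$ and
\[
F_{i,j}=F_{i+1,j}+\sum_{i<v\leq j,\ iv\in E(G)}
z^{w(iv)}F_{i+1,v-1}\,F_{v+1,j}.
\]
The answer is the leading term of $F_{1,n}$. All coefficients are positive,
so it is enough to store leading terms. Once isolated vertices are discarded,
each entry takes time proportional to the degree of $i$, which gives the
bound.\footnote{It matters that the term for $v$ counts only matchings that
contain $iv$. Line (5) of the subroutine $N(i,j)$ in the arXiv version
of~\cite{BB} omits this restriction. On the vertices $0,\ldots,4$ with unit
weight edges $01$, $03$ and $23$, that subroutine returns 2 instead of 1.}

\section{Summary of the Algorithm}
\label{sec:alg}

\begin{thm}[Bonsma and Breuer]
\label{thm:main}
For a sequence $X$ of length $k$, Hexagonal Patch can be solved in time
$O(k^3)$.
\end{thm}
\PF
Unless $X$ has six more twos than threes, return 0
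(Proposition~\ref{propo:euler}). Otherwise construct a contour $W$ with code
$X$, as in Section~\ref{sec:contours}. It has $t(W)=1$, so the answer is
$m(W)$ (Theorem~\ref{thm:equal}). Compute the positions of the corners. These
have integer coordinates if we use $\sqrt{3}/2$ as the horizontal unit and
$1/2$ as the vertical unit. If $W$ is not closed, return 0. For each pair of
ports, test alignment by tracing the one possible zigzag, which has at most
$k$ steps. There are at most $k$ ports, so this takes time $O(k^3)$ in total.
Finally, count the pairings in time $O(k^3)$ (Lemma~\ref{lem:dp}).
\QED

\section{Discussion}
\label{sec:discussion}

A closed contour traces a closed walk in the hexagonal lattice. Its ports,
aligned pairs and pairings are the PA-indices, possible assignments and
proper assignment sets of~\cite{BB}. So Theorem~\ref{thm:equal} contains the
main structural result of that paper as well. It also shows that the contour
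of a patch is always closed. This fact is usually obtained from the map into
the lattice; here it is a by-product of the induction. Our argument does not
address the question, raised in~\cite{BB}, whether cubic time is optimal.

The topological counterpart of Hexagonal Patch asks for the number of
immersed disks bounded by a given closed curve in the plane.
Blank~\cite{Bla67} answered it by cutting along rays and counting
non-crossing groupings of a word, and this is the earliest form of the
reduction to matchings that we know of. Frisch~\cite{Fri10} gives an account
of Blank's method and extends it to the sphere. Shor and Van Wyk~\cite{SW92}
treat polygonal curves by dynamic programming over triangulations, and Graver
and Cargo~\cite{GC11} study existence and uniqueness of the disk, motivated
by graphite fragments. It would be interesting to know whether an induction
over all curves with turning number at most 1 also shortens the proof of
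Blank's theorem.

\appendix

\section{Proofs of Section~\ref{sec:prelim}}

\noindent{\bf Proof} of Proposition~\ref{propo:euler}:
Suppose the patch has $v$ vertices, $e$ edges and $f$ inner faces. Summing
degrees gives $3v=2e+d_2$, and summing face lengths gives $6f=2e-d_2-d_3$.
By Euler's formula,
\[
6=6v-6e+6f=(4e+2d_2)-6e+(2e-d_2-d_3)=d_2-d_3,
\]
as claimed.
\QED

\noindent{\bf Proof} of Proposition~\ref{propo:equiv}:
By Proposition~\ref{propo:euler}, the patch enclosed by a 6-cycle has
$d_3=0$. Being connected, it is just that cycle. So the 6-cycles of a patch
are exactly its inner faces, and an equivalence maps inner faces to inner
faces. It preserves the clockwise orientation of the inner face at $B_0B_1$,
because the labels run clockwise in both solutions. Two adjacent inner faces,
oriented clockwise, traverse a common edge in opposite directions, and any
two inner faces are joined by a chain of adjacent ones. Hence the orientation
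of every inner face is preserved. A path turns right at an inner vertex
exactly when it follows an inner face clockwise there, so turns are preserved
too.
\QED

\end{document}
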